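\documentclass[12pt]{extarticle}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gr}{{\rm Gr}(2,4)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\title{\bf Lines in 3-Space as Infinitesimal Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
A graph defines a variety of tuples of lines in 3-space, in which adjacent lines meet.
Hollering, Mazzucchelli, Parisi and Sturmfels gave a formula for its dimension, and criteria
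for it to be a complete intersection or irreducible. We derive the formula by a short
argument that assumes no theorem of rigidity theory. It reads a tuple of lines as a planar
framework with an infinitesimal motion. The two criteria are false as stated: we give
counterexamples with eight and nine lines. They become true when an edge count is replaced by
a rank, and we prove them in that form for all graphs. Irreducible incidence varieties are
moreover reduced and rational.
\end{abstract}

\section{Introduction}

The Grassmannian $\Gr$ of lines in complex $\PP^3$ is a smooth quadric in $\PP^5$.
We write $AB$ for the associated symmetric bilinear form on Pl\"ucker vectors. It vanishes
exactly when the lines $A$ and $B$ meet. Put $(x,y)^\perp = (-y,x)$. On the standard affine
chart of $\Gr$, we describe a line $A_i$ by two vectors $p_i,q_i \in \CC^2$, as follows:
\begin{equation} \label{eq:chart}
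A_i \,=\, \hbox{row span of } \begin{pmatrix} 1 & 0 & p_i \\ 0 & 1 & q_i^\perp \end{pmatrix},
\qquad \hbox{so that} \qquad A_i A_j \,=\, (p_i-p_j)\cdot(q_i-q_j).
\end{equation}
The right hand side is the determinant of the two stacked matrices. Think of $p_i$ as a point
in the plane that moves with velocity $q_i$. Then two lines meet when the squared distance
between their points is constant to first order.

Let $G$ be a simple graph on $[\ell] = \{1,\ldots,\ell\}$, connected or not, which we regard
as a set of edges. Its {\em incidence variety} $V_G \subseteq \Gr^\ell$ is cut out by the
equations $A_iA_j = 0$ for $ij \in G$. It is a {\em complete intersection} if
$\codim(V_G) = |G|$. On the chart \eqref{eq:chart}, the equations are linear in
$q = (q_1,\ldots,q_\ell)$. We write them as
\begin{equation} \label{eq:kernel} R_G(p)\, q \,\,=\,\, 0 . \end{equation}
The $|G| \times 2\ell$ matrix $R_G(p)$ is the {\em rigidity matrix}, and the solutions $q$
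are the {\em infinitesimal motions} of $p$. We write $\rank(G)$ for the rank of $R_G(p)$ at
a general point $p \in \CC^{2\ell}$. By definition, this is the rank of $G$ in the rigidity
matroid of the plane.

\begin{example}[Triangle]
Let $G = K_3$. For general $p$, the motions form a $3$-dimensional space, spanned by
translations and a rotation. This gives the concurrent triples of lines, a component of
$V_G$ of dimension $6+3$. Three collinear points admit one further motion. This gives the
coplanar triples, a component of dimension $5+4$.
\end{example}

The main results of Hollering, Mazzucchelli, Parisi and Sturmfels \cite{HMPS} are a formula
for $\codim(V_G)$, a criterion for complete intersections, and a criterion for irreducibility.
These are their Theorems 5.1, 5.4 and 5.8. Their argument takes as input the Geiringer-Laman
Theorem \cite{Laman, PG} and a dimension theorem of Raz \cite{Raz}, and it works with the
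pairs of frameworks of Elekes and Sharir \cite{ES}. It then extends Raz's theorem to all
graphs, constructs parametrizations vertex by vertex, and compares multidegrees to obtain
reducedness.

We give a shorter route, organized as follows. Section \ref{sec2} treats tuples of distinct
lines by forgetting one line. We use Raz's induction, but we run it over all sparse graphs,
where it takes one paragraph. Section \ref{sec3} contains the main simplification. Over
general points $p$, the solutions of \eqref{eq:kernel} form a vector bundle. This one bundle
supplies the lower bound on the dimension, the obstruction to irreducibility, rationality and
reducedness. The Geiringer-Laman Theorem comes out along the way, as its hard direction does
in \cite{Raz}. Passing from a pair of frameworks $p \pm q$ to a framework $p$ with a motion
$q$ is the classical averaging trick of rigidity theory; see the survey \cite{Izm}.
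Section \ref{sec4} proves the main results, Theorems \ref{thm:codim}, \ref{thm:CI} and
\ref{thm:irred}, using the stratification by coincident lines from \cite{HMPS}.

Our statements differ from those of \cite{HMPS}, and they must. The two criteria in
\cite{HMPS} count the edges of certain contractions of $G$, while ours use the ranks of these
contractions. Section \ref{sec5} shows that the edge counts are necessary but not sufficient.
Thus the if-directions of \cite[Theorems 5.4 and 5.8]{HMPS} are false as printed, and so is
the edge count variant of the formula in \cite[Theorem 5.1]{HMPS}. We prove all other
assertions of these three theorems. The uncorrected criterion for complete intersections also
appears in \cite{Landau, Maz}.

From algebraic geometry we need only three textbook facts; see e.g.~\cite{Eis}.
\begin{itemize}
\item {\em Krull's Theorem.} If a subscheme of a smooth variety is locally defined by $m$
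equations, then each of its irreducible components has codimension at most $m$.
\item {\em Unmixedness.} If that subscheme has codimension $m$, then it has no embedded
components. Hence it is reduced as soon as it is generically reduced.
\item {\em Fiber dimension.} For a morphism $\pi$ on an irreducible variety $Z$, the image
$\pi(Z)$ contains a dense open subset of its closure, and all non-empty fibers have dimension
at least $\dim(Z) - \dim(\pi(Z))$.
\end{itemize}

\section{Distinct Lines} \label{sec2}

Let $X_G^\circ$ be the open subset of $V_G$ where the $\ell$ lines are pairwise distinct. Let
$W_G^\circ$ be the open subset where non-adjacent lines are skew, and put
$Y_G^\circ = X_G^\circ \cap W_G^\circ$. Following \cite{HMPS}, we denote their closures by
$X_G$, $W_G$ and $Y_G$. Distinct lines through a point show that $X_G^\circ \neq \emptyset$.

For $b \in \{3,4\}$, the graph $G$ is {\em $(2,b)$-sparse} if every set $S$ of at least $b-1$
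vertices spans at most $2|S|-b$ edges. Such a graph has fewer than $2\ell$ edges, so some
vertex has degree at most three. A $(2,4)$-sparse graph has no triangles, and it is still
$(2,3)$-sparse after one edge is added. We begin with two classical lemmas about a vertex of
low degree.

\begin{lemma}[{cf.~\cite[Lemma 7]{Raz}}] \label{lem:transversals}
Let $T$ be the variety of lines that meet $r \leq 3$ distinct lines $A_1,\ldots,A_r$. Then
$\dim(T) = 4-r$, unless $r=3$ and the $A_i$ meet pairwise. In that case $\dim(T) \leq 2$. If
the $A_i$ are pairwise skew, then $T$ is irreducible.
\end{lemma}

\begin{proof}
The bound in the exceptional case follows from the case $r=2$. In all other cases, the
Pl\"ucker vectors $A_i$ span an $r$-dimensional space $N \subset \CC^6$. Indeed, a quadric
with three collinear points contains their line, which would force all $A_iA_j$ to vanish.
Now $T$ is the quadric $AA=0$ in $\PP(N^\perp) = \PP^{5-r}$. Let $\rho$ be the rank of the
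matrix $(A_iA_j)$. The form has the same radical $N \cap N^\perp$ on $N$ and on $N^\perp$, of
dimension $r-\rho$. So the quadric $T$ has rank $6-2r+\rho$, which is positive because
$(r,\rho) \neq (3,0)$. For $r = 0,1,2,3$ skew lines we have $\rho = 0,0,2,3$. The rank of $T$
is then at least three, so $T$ is irreducible.
\end{proof}

\begin{lemma}[Henneberg reduction \cite{Laman, PG}] \label{lem:henneberg}
Let $v$ be a vertex of degree three in a $(2,3)$-sparse graph $G$. Then two neighbors of $v$
form a non-edge $e$ such that $(G-v) \cup \{e\}$ is $(2,3)$-sparse.
\end{lemma}

\begin{proof}
Call a vertex set $S$ of $G-v$ {\em tight} if it spans $2|S|-3$ edges. No tight set $S$
contains all three neighbors $a,b,c$ of $v$, since $S \cup \{v\}$ would span too many edges.
Suppose the lemma fails. Then the pairs $ab, ac, bc$ lie in tight sets $S_1,S_2,S_3$; note
that an edge is itself tight. If two of these sets, say $S_1$ and $S_2$, share at least two
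vertices, then their union spans at least
$$ (2|S_1|-3) + (2|S_2|-3) - (2|S_1 \cap S_2|-3) \,\,=\,\, 2|S_1 \cup S_2|-3 $$
edges, so it is tight. Otherwise the pairwise intersections are $\{a\},\{b\},\{c\}$. Then
$S_1 \cup S_2 \cup S_3$ has $\sum |S_i| - 3$ vertices and at least $2\sum |S_i| - 9$ edges,
so it is tight. Either union contains $a,b,c$, which is a contradiction.
\end{proof}

\begin{proposition} \label{prop:upper}
If $G$ is $(2,3)$-sparse, then $\dim(X_G^\circ) \leq 4\ell - |G|$.
\end{proposition}

\begin{proof}
We use induction on $\ell$, the case $\ell=1$ being trivial. Delete a vertex $v$ of degree
$r \leq 3$ to get a graph $G'$, and let $\pi : X_G^\circ \to X_{G'}^\circ$ forget the line
$A_v$. By induction, the target has dimension at most $d = 4(\ell-1) - |G'|$. Note that
$d + (4-r) = 4\ell-|G|$. By Lemma~\ref{lem:transversals}, the fibers have dimension at most
$4-r$, except where $r=3$ and the neighbors of $v$ meet pairwise. There the bound on the
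fibers is larger by one. But that locus lies in $X^\circ_{G' \cup \{e\}}$, with $e$ as in
Lemma~\ref{lem:henneberg}, so its dimension is at most $d-1$ by induction.
\end{proof}

The same projection gives irreducibility. The idea of adding a non-edge is from \cite{HMPS}.

\begin{proposition} \label{prop:irred}
If $G$ is $(2,4)$-sparse, then $X_G = Y_G$, and this variety is irreducible.
\end{proposition}

\begin{proof}
By Krull's Theorem, every component of $X_G^\circ$ has dimension at least $4\ell-|G|$. For
each non-edge $e$, the subset $X^\circ_{G \cup \{e\}}$ has smaller dimension, by
Proposition~\ref{prop:upper}. Hence $Y_G^\circ$ is dense in $X_G^\circ$, which means that
$X_G = Y_G$.

We show by induction on $\ell$ that $Y_G^\circ$ is irreducible. For $\ell \geq 2$, keep the
notation above and consider $\pi : Y_G^\circ \to Y_{G'}^\circ$. The target is irreducible of
dimension $d$. Since $G$ has no triangles, the neighbors of $v$ are pairwise skew on
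$Y_{G'}^\circ$. By Lemma~\ref{lem:transversals}, each non-empty fiber is irreducible of
dimension $4-r$. Any component $Z$ of $Y_G^\circ$ has dimension $d + (4-r)$. By fiber
dimension, $\pi(Z)$ is dense, and $Z$ contains every fiber that it meets. Choose a dense open
set $U \subseteq Y_{G'}^\circ$ that lies in the images of all components. The non-empty open
set $\pi^{-1}(U)$ then lies in all components, so there is only one.
\end{proof}

\section{The Bundle of Motions} \label{sec3}

Let $\Omega \subset \CC^{2\ell}$ be the dense open set of all $p$ such that $R_H(p)$ has rank
equal to $\rank(H)$ for every graph $H$ on $[\ell]$. Taking $H$ to be a single edge shows
that $p_1,\ldots,p_\ell$ are distinct for $p \in \Omega$. We define
$$ M_G^\circ \,\,=\,\, \bigl\{\, (p,q) \in \Omega \times \CC^{2\ell} \,:\, R_G(p)\,q = 0 \,\bigr\}, $$
and we write $M_G$ for its closure in $\Gr^\ell$.

\begin{proposition} \label{prop:bundle}
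For every graph $G$, the variety $M_G$ is an irreducible component of $V_G$. It is rational
of codimension $\rank(G)$, and it lies in $X_G$. If $\,\rank(G) = |G|$, then the scheme $V_G$
is smooth along $M_G^\circ$.
\end{proposition}

\begin{proof}
By \eqref{eq:kernel}, the set $M_G^\circ$ is open in $V_G$. It is a vector bundle of rank
$2\ell - \rank(G)$ over $\Omega$, hence irreducible and rational. Its lines are distinct
because the $p_i$ are. The last claim holds because $R_G(p)$ is the Jacobian matrix of the
equations with respect to $q$.
\end{proof}

Every configuration $p$ has the {\em trivial motions} $q_i = t + \lambda p_i^\perp$, where
$t \in \CC^2$ and $\lambda \in \CC$. On two or more distinct points, these form a
$3$-dimensional space. For a trivial motion we have $\lambda p_i + q_i^\perp = t^\perp$. So
the lines in \eqref{eq:chart} all pass through the point $(\lambda:1:t^\perp) \in \PP^3$.

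We can now read off the Geiringer-Laman Theorem together with \cite[Theorem 4.6]{HMPS}.

\begin{theorem} \label{thm:rank}
A graph $G$ satisfies $\rank(G) = |G|$ if and only if it is $(2,3)$-sparse. Moreover,
$\codim(X_G) = \rank(G)$ holds for all graphs $G$.
\end{theorem}

\begin{proof}
Suppose $\rank(G) = |G|$. The edges inside a set $S$ of at least two vertices impose
independent conditions on $2|S|$ velocity coordinates, and the trivial motions satisfy them.
So there are at most $2|S|-3$ such edges. Conversely, if $G$ is $(2,3)$-sparse, then
Propositions \ref{prop:upper} and \ref{prop:bundle} give
$$ |G| \,\leq\, \codim(X_G) \,\leq\, \codim(M_G) \,=\, \rank(G) \,\leq\, |G| . $$
For arbitrary $G$, pick $B \subseteq G$ with $|B| = \rank(B) = \rank(G)$. Then
$M_G \subseteq X_G \subseteq X_B$, and both outer varieties have codimension $\rank(G)$.
\end{proof}

In particular, $\rank(G)$ is the largest size of a $(2,3)$-sparse subgraph of $G$. Hence all
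conditions in the next section are purely combinatorial.

\section{Codimension and Irreducibility} \label{sec4}

Let $J$ be a partition of $[\ell]$ into $\ell - s_J$ blocks. The {\em contraction} $G_J$ is
the simple graph on the blocks, in which two blocks are adjacent if an edge of $G$ joins
them. Consider the tuples in $V_G$ where $A_i = A_j$ holds exactly when $i$ and $j$ share a
block. They form a locally closed {\em stratum}, which is a copy of $X^\circ_{G_J}$. By
Theorem~\ref{thm:rank}, its codimension in $\Gr^\ell$ is
$$ c(J) \,\,=\,\, \rank(G_J) + 4 s_J . $$
The variety $V_G$ is the disjoint union of these strata. The one with $s_J = 0$ is
$X_G^\circ$.

\begin{theorem}[Codimension] \label{thm:codim}
For every graph $G$, we have
$$ \codim(V_G) \,\,=\,\, \min_J \, \bigl\{ \rank(G_J) + 4 s_J \bigr\}. $$
\end{theorem}

\begin{proof}
The codimension of a finite union is the least codimension of its members.
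\end{proof}

\begin{theorem}[Complete Intersection] \label{thm:CI}
The variety $V_G$ is a complete intersection exactly when $G$ is $(2,3)$-sparse and
$\,\rank(G_J) + 4s_J \geq |G|\,$ for all $J$ with $s_J > 0$.
\end{theorem}

\begin{proof}
The partition with $s_J = 0$ has $c(J) = \rank(G) \leq |G|$. By Theorem~\ref{thm:rank},
equality means that $G$ is $(2,3)$-sparse. Now apply Theorem~\ref{thm:codim}.
\end{proof}

\begin{theorem}[Irreducibility] \label{thm:irred}
The variety $V_G$ is irreducible exactly when $G$ is $(2,4)$-sparse and
$\,\rank(G_J) + 4s_J > |G|\,$ for all $J$ with $s_J > 0$. If this holds, then
$V_G = W_G = X_G = Y_G$ is a rational complete intersection, and the scheme $V_G$ is reduced.
\end{theorem}

\begin{proof}
Suppose the two conditions hold. By Krull's Theorem, no component of $V_G$ fits into the
union of the strata with $s_J > 0$. Hence $V_G = X_G$. By Proposition~\ref{prop:irred}, this
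variety is irreducible and equals $Y_G$. It also equals $W_G$, since
$Y_G \subseteq W_G \subseteq V_G$.

Now suppose that $V_G$ is irreducible, so $V_G = M_G$. If $G$ is not $(2,4)$-sparse, choose a
minimal set $S$ of at least three vertices that spans at least $2|S|-3$ edges. By minimality,
any $2|S|-3$ of these edges form a $(2,3)$-sparse graph. Its rank is $2|S|-3$, by
Theorem~\ref{thm:rank}. So, for $(p,q) \in M_G^\circ$, the motion $q$ is trivial on $S$.
The lines indexed by $S$ are therefore concurrent on $M_G^\circ$, and hence on $M_G$. But
$\ell$ general lines in a plane form a point of $V_G$, and no three of them are concurrent.
This contradiction shows that $G$ is $(2,4)$-sparse.

It follows that $V_G = M_G$ is rational of codimension $\rank(G) = |G|$. The strata with
$s_J > 0$ lie in the proper closed subset $V_G \setminus X_G^\circ$, so they have
$c(J) > |G|$. Finally, the scheme $V_G$ is generically smooth by
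Proposition~\ref{prop:bundle}, so it is reduced by unmixedness.
\end{proof}

\begin{remark}
Let $I_G = \langle A_iA_j : ij \in G \rangle$ in the multigraded coordinate ring of
$\Gr^\ell$. If $V_G$ is irreducible, then Theorem~\ref{thm:irred} says that $I_G$ is prime
after saturation by the irrelevant ideal. This recovers \cite[Theorem 5.13]{HMPS}, where the
saturation has to be understood. Indeed, for the star $K_{1,5}$, the Gram determinant of the
five leaves vanishes on the irreducible variety $V_G$. It is not in $I_G$, because it is
non-zero and has degree zero in the central line.
\end{remark}

\section{Eight and Nine Lines} \label{sec5}

In \cite{HMPS}, a graph $G$ is called {\em contraction-stable} if $|G_J| + 4s_J \geq |G|$ for
all $J$, and {\em strictly contraction-stable} if this inequality is strict for $s_J > 0$.
The criteria printed there are:
\begin{itemize}
\item[(A)] $V_G$ is a complete intersection $\iff$ $G$ is $(2,3)$-sparse and
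contraction-stable;
\item[(B)] $V_G$ is irreducible $\iff$ $G$ is $(2,4)$-sparse and strictly
contraction-stable.
\end{itemize}
Since $|G_J| \geq \rank(G_J)$, both implications from left to right follow from Theorems
\ref{thm:CI} and~\ref{thm:irred}. We now show that both converses fail.

In our two examples, all vertices other than $1$ and $2$ have degree at most three. Suppose
that identifying $1$ with $2$ lowers the number of edges by $m \geq 3$. Then
\begin{equation} \label{eq:loss}
|G| - |G_J| \,\,\leq\,\, m + 3(s_J-1) \qquad \hbox{whenever $s_J > 0$}.
\end{equation}
To see this, form $G_J$ in $s_J$ steps. First identify $1$ and $2$, if they share a block.
Then pick a representative of each block, using $1$ or $2$ when possible, and move the other
vertices onto it one at a time. Such a move loses at most the three edges at the moved vertex.

\begin{example}[$\ell=8$] \label{ex:eight}
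Consider the graph with $13$ edges
$$ G \,\,=\,\, \{34,35,45,\,\, 13,14,\,\, 12,25,\,\, 16,26,\,\, 17,27,\,\, 18,28\}. $$
It arises from the triangle $345$ by repeatedly adding a vertex of degree two, so it is
$(2,3)$-sparse. Here $m=4$, so $G$ is contraction-stable by \eqref{eq:loss}.

Now take $A_1 = A_2$, $A_3$, $A_4$, $A_5$ through a common point, and let $A_6,A_7,A_8$ be
any lines that meet $A_1$. This family lies in $V_G$. Its dimension is
$3 + 4 \cdot 2 + 3 \cdot 3 = 20$, so its codimension is $12 < 13$. Hence $V_G$ is not a
complete intersection, and (A) fails. The contraction responsible is $K_4$ with three pendant
edges. It has nine edges but rank eight.
\end{example}

Example~\ref{ex:eight} also refutes the second formula in \cite[Theorem 5.1]{HMPS}, which
replaces $\rank(G_J)$ by $|G_J|$ when $G$ is $(2,3)$-sparse. The proof given there infers
that a contraction is sparse from its total number of edges. That count does not detect a
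small dense subgraph like our $K_4$.

\begin{example}[$\ell=9$] \label{ex:nine}
Replace one edge of $K_{3,3}$ by three paths of length two. This gives the graph with $14$
edges
$$ G \,\,=\,\, \{34,45,56,36,\,\, 13,15,\,\, 24,26,\,\, 17,27,\,\, 18,28,\,\, 19,29\}. $$
It arises from the $4$-cycle $3456$ by repeatedly joining a new vertex to two non-adjacent
vertices, so it is $(2,4)$-sparse. Here $m=3$, so $G$ is strictly contraction-stable by
\eqref{eq:loss}.

The component $M_G$ has dimension $36-14 = 22$, and its general point consists of distinct
lines. Now take $A_1 = A_2$, $A_3,\ldots,A_6$ through a common point, and let $A_7,A_8,A_9$
be any lines that meet $A_1$. This family in $V_G$ has dimension
$3 + 5 \cdot 2 + 3 \cdot 3 = 22$, so it does not lie in $M_G$. Hence $V_G$ is reducible, and
(B) fails.
\end{example}

The numerical census in \cite[Section 7]{HMPS} covers all connected graphs with
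$\ell \leq 7$, and the triangle-free ones with $\ell = 8$. We close by showing that the
printed criteria are correct in that range, and that our examples have the fewest possible
vertices.

\begin{proposition}
Let $G$ be connected. Then {\rm (A)} holds if $\ell \leq 7$, and also if $\ell = 8$ and $G$
is triangle-free. Criterion {\rm (B)} holds if $\ell \leq 8$.
\end{proposition}

\begin{proof}
We may assume that $G$ is $(2,3)$-sparse. Only partitions with $\rank(G_J) < |G_J|$ need
attention. For these, $s_J \geq 1$ and $G_J$ is not $(2,3)$-sparse. Take a minimal vertex set
of $G_J$ that violates sparsity. It has $k \geq 4$ vertices. Keep $2k-3$ of its edges, and
attach the remaining $\ell - s_J - k$ vertices of the connected graph $G_J$ by one edge each.
The result is $(2,3)$-sparse, so
$$ c(J) \,\,\geq\,\, (2k-3) + (\ell - s_J - k) + 4 s_J \,\,=\,\, \ell + 3 s_J + k - 3
\,\,\geq\,\, \ell+4 . $$
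For $\ell \leq 7$ this is at least $2\ell-3 \geq |G|$. If $s_J = 1$ and $k=4$, then $G_J$
contains a $K_4$ with three singleton blocks, and these form a triangle in $G$. So
triangle-free graphs satisfy $c(J) \geq \ell+5$, which is at least $2\ell-3$ for
$\ell \leq 8$. This proves the claims about (A), by Theorem~\ref{thm:CI}. If $G$ is
$(2,4)$-sparse, then it is triangle-free and $2\ell-3 > |G|$, so (B) follows from
Theorem~\ref{thm:irred}.
\end{proof}

\end{document}
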